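\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Laguerre's theorem for zeros of real multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laguerre proved that if $\varphi$ belongs to the Laguerre--P\'olya class and has only negative zeros, then multiplying the $k$-th coefficient of a real polynomial by $\varphi(k)$ does not increase the number of its nonreal zeros. We allow the zeros of $\varphi$ to have real multiplicities, that is, we replace them by an arbitrary positive measure on $(-\infty,-1]$. We prove that
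\[
 \bigl(\varphi(k)/(k!)^s\bigr)_{k\ge0}
\]
is a multiplier sequence for all such $\varphi$ if and only if $s\ge1$, and a P\'olya frequency sequence for all such $\varphi$ if and only if $s\ge2$. The full conclusion of Laguerre's theorem holds for all such $\varphi$ if and only if $s\ge s_*$, where $2<s_*<\infty$. In particular, for every real $s\ge s_*$, dividing the coefficients of a real polynomial by $(k!)^s$ never increases the number of its nonreal zeros. The first two results come from a general criterion, which derives the real-rootedness of $\sum A(k)z^k$ from the unimodality of $|A(\zeta)/\sin\pi\zeta|$ on vertical half-lines.
\end{abstract}

\maketitle

\section{Main results and related work}\label{sec:intro}

\subsection{Main results}
A sequence $\lambda=(\lambda_k)_{k\ge0}$ of positive numbers acts on real polynomials by
\[
 T_\lambda\Bigl(\sum_k a_kx^k\Bigr)=\sum_k\lambda_ka_kx^k.
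\]
It is a \emph{multiplier sequence} if $T_\lambda$ preserves real-rootedness. It is a \emph{complex zero decreasing sequence} (CZDS) if, for every real polynomial $P$, the polynomial $T_\lambda P$ has at most as many nonreal zeros as $P$. Zeros are always counted with multiplicity. Laguerre's theorem \cite{Laguerre,CC95} states that $(\varphi(k))_{k\ge0}$ is a CZDS whenever
\begin{equation}\label{eq:laguerre}
 \varphi(z)=e^{a+bz-\sigma z^2}\prod_j\Bigl(1+\frac z{\rho_j}\Bigr)e^{-z/\rho_j},
 \qquad a,b\in\RR,\quad\sigma\ge0,\quad\rho_j>0,\quad\sum_j\rho_j^{-2}<\infty.
\end{equation}
We call these \emph{Laguerre sequences}. The proof applies Rolle's theorem once for each zero of $\varphi$, so it depends on the multiplicities being integers. This paper is about what remains true when they are not.

Let $\G$ be the class of functions
\begin{equation}\label{eq:G}
 \varphi(z)=\exp\Bigl(a+bz-\sigma z^2+\int_{[1,\infty)}\Bigl(\log\Bigl(1+\frac z\rho\Bigr)-\frac z\rho\Bigr)\dd\kappa(\rho)\Bigr),
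 \qquad\Re z>-1,
\end{equation}
where $a,b\in\RR$, $\sigma\ge0$, and $\kappa$ is any positive measure with $\int\rho^{-2}\dd\kappa(\rho)<\infty$. This class is closed under products and positive real powers. For $p>0$, it contains
\[
 (z+\beta)^p\quad(\beta\ge1),\qquad
 \Gamma(\alpha z+\beta)^{-p}\quad(\beta\ge\alpha>0),\qquad
 (z+1)^{-p(z+1)},
\]
as well as $\exp(p(z+1)^\alpha)$ for $0<\alpha<1$ and $\exp(-p(z+1)^\alpha)$ for $1<\alpha<2$. As usual, a \emph{P\'olya frequency sequence} is a sequence whose Toeplitz matrix has no negative minor.

\begin{theorem}[Real-rootedness]\label{th:multiplier}
For every $\varphi\in\G$, the entire function
\[
 \sum_{k=0}^\infty\varphi(k)\frac{z^k}{(k!)^2}
\]
belongs to the Laguerre--P\'olya class and has only negative zeros. Moreover, the following assertions hold for real $s$.
\begin{enumerate}
\item The sequence $(\varphi(k)/(k!)^s)_{k\ge0}$ is a multiplier sequence for every $\varphi\in\G$ if and only if $s\ge1$.
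\item It is a P\'olya frequency sequence for every $\varphi\in\G$ if and only if $s\ge2$.
\end{enumerate}
\end{theorem}

The next theorem concerns all real polynomials, with any number of nonreal zeros.

\begin{theorem}[Laguerre's theorem with real multiplicities]\label{th:czds}
There is a constant $s_*\in(2,\infty)$ such that $(\varphi(k)/(k!)^s)_{k\ge0}$ is a CZDS for every $\varphi\in\G$ if and only if $s\ge s_*$.
\end{theorem}

\begin{corollary}[Powers of factorials]\label{cor:factorial}
For every real $s\ge s_*$, the sequence $(1/(k!)^s)_{k\ge0}$ is a CZDS. In particular, for $m\le n$, every nontrivial real linear combination of the polynomials
\[
 Q_{j,s}(x)=\sum_{k=0}^j(-1)^k\binom jk\frac{x^k}{(k!)^s},\qquad m\le j\le n,
\]
has at least $m$ real zeros. For $s\in(0,2)\setminus\{1\}$, the sequence is not a CZDS.
\end{corollary}

Theorem~\ref{th:multiplier} is a limiting case of a statement about polynomials.

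\begin{theorem}[Zeros of the associated polynomials]\label{th:poly}
For all $\varphi,\psi\in\G$ and every integer $n\ge1$, the polynomial
\[
 \sum_{k=0}^n\binom nk^2\varphi(k)\psi(n-k)z^k
\]
has $n$ simple negative zeros.
\end{theorem}

\begin{corollary}[Coefficientwise powers]\label{cor:powers}
For a real $\gamma>0$, the following conditions are equivalent.
\begin{enumerate}
\item The polynomial $\sum_{k=0}^n\bigl(\binom nk\Psi(k)\bigr)^\gamma z^k$ is real-rooted for every $n\ge1$ and every function $\Psi$ of the Laguerre--P\'olya class that is positive on $(-1,n+1)$.
\item $\gamma\in\{1\}\cup[2,\infty)$.
\end{enumerate}
\end{corollary}

For example, we may take $1/\Psi(k)=\prod_i\Gamma(k+\alpha_i)\prod_j\Gamma(n-k+\beta_j)$ with $\alpha_i,\beta_j\ge1$. Up to standard changes of variable, this covers the Narayana polynomials and the Laguerre and Jacobi polynomials with nonnegative parameters.

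The results on real-rootedness rest on the following criterion. It requires no recurrence for the coefficients.

\begin{theorem}[Unimodality criterion]\label{th:criterion}
Let $n\ge1$ be an integer, $-1<a<0$ and $n<b<n+1$. Let $A$ be holomorphic and zero-free in a neighborhood of the strip $a\le\Re\zeta\le b$, and positive on $[a,b]$. Put
\[
 M(\zeta)=\frac{\pi A(\zeta)}{\sin\pi\zeta}.
\]
Suppose that for every $x\in[a,b]$ there is $H(x)\in[0,\infty)$ such that
\begin{equation}\label{eq:unimodal}
 \partial_y|M(x+iy)|<0\quad\text{for }0<y<H(x),\qquad
 \partial_y|M(x+iy)|>0\quad\text{for }y>H(x),
\end{equation}
and that $H(a)=H(b)=0$. Then $\sum_{k=0}^nA(k)z^k$ has $n$ simple negative zeros.
\end{theorem}

Two questions are not settled here. We do not determine the value of $s_*$. We also do not decide whether the exponents in Corollary~\ref{cor:powers} are admissible for all real-rooted polynomials with positive coefficients.

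\subsection{Historical background and related work}
Our starting point is the paper of Kabluchko and Marynych~\cite{KM}. Confirming a conjecture from~\cite{JKM}, they proved that $\sum_k\binom nk^\gamma z^k$, with $\gamma>0$, is real-rooted in all degrees exactly when $\gamma\in\{1\}\cup[2,\infty)$. They also showed that $((k!)^{-s})_{k\ge0}$ is a multiplier sequence exactly when $s\in\{0\}\cup[1,\infty)$, and a P\'olya frequency sequence exactly when $s\in\{0,1\}\cup[2,\infty)$. Their method is an energy inequality for a fractional differential equation. Their real-rootedness results above the thresholds correspond to taking powers of $1/\Gamma(z+1)$ in Theorems~\ref{th:multiplier} and~\ref{th:poly}. We use their results only to show that our thresholds cannot be lowered.

Multiplier sequences interpolated by functions that are not entire were studied by Csordas and Forg\'acs~\cite{CF}. For Mittag-Leffler functions of order less than $1/2$, reality of all zeros was proved, in a range of the second parameter, by Ostrovskii and Peresyolkova~\cite{OP}. The question of which coefficientwise powers preserve real-rootedness goes back to Fisk~\cite{Fisk}. Wang and Zhang~\cite{WZ} gave a sufficient condition that depends on the degree.

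P\'olya and Schur~\cite{PS} characterized all multiplier sequences. The corresponding problem for CZDS was posed by Karlin~\cite[p.~382]{Karlin} in terms of the reciprocal sequences. The classification results in the literature are converses of Laguerre's theorem. Craven and Csordas~\cite{CC95,CC97} treated sequences interpolated by polynomials and by certain entire functions. Bakan, Craven, Csordas and Golub~\cite{BCCG} treated sequences of at most exponential decay, and Bakan and Ruscheweyh~\cite{BR} treated sequences whose reciprocals satisfy a Carleman condition.

Theorem~\ref{th:czds} shows that this rigidity ends within the scale of powers of $k!$. Indeed, the second differences of $\log\varphi(k)$ are
\[
 -2\sigma-\int_0^\infty e^{-kt}\,\frac{(1-e^{-t})^2}{t}\int e^{-\rho t}\dd\kappa(\rho)\dd t,
\]
so the sequence $(\varphi(k))_{k\ge0}$ determines $\kappa$. It is therefore a Laguerre sequence only if $\kappa$ is integer-valued.

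Forsg{\aa}rd, Novikov and Shapiro~\cite{FNS} approached Karlin's problem through Newton polygons, under log-concavity conditions that become stronger with the degree. Arguments based on dominant terms, including Hutchinson's~\cite{Hutchinson}, need the quotients $\lambda_k^2/(\lambda_{k-1}\lambda_{k+1})$ to stay away from $1$. For $\lambda_k=(k!)^{-s}$ these quotients tend to $1$.

Several tools used below are classical. The contour integral in Section~\ref{sec:contour} is of Mellin--Barnes type, and contours like ours occur in Biane's work on free convolution~\cite{Biane}. The telescoping argument in Lemma~\ref{lem:mathieu} is modeled on Makai's proof of Mathieu's inequality~\cite{Makai}. Lemma~\ref{lem:krein} is a quantitative form of the logarithmic-integral argument behind Krein's condition for indeterminate moment problems. Replacing unit masses by atoms at their barycenters, as in Section~\ref{sec:czds}, is a standard device of potential theory.

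\section{A contour integral with positive real part}\label{sec:contour}

The following lemma replaces a saddle-point approximation by an exact inequality.

\begin{lemma}[Key inequality]\label{lem:key}
Let $\zeta:[u_0,u_1]\to\CC$ be absolutely continuous and H\"older continuous, with strictly increasing real part. For $w\in(u_0,u_1)$, put $\Phi_w(u)=\int_w^u(w-v)\zeta'(v)\dd v$. Then
\[
 R(w):=\int_{u_0}^{u_1}e^{\Phi_w(u)}\zeta'(u)\dd u
 \quad\text{satisfies}\quad\Re R(w)>0.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\Phi_w(u)=\int_w^u(\zeta(v)-\zeta(u))\dd v$. Hence $\Re\Phi_w(u)<0$ for $u\ne w$, and $\Phi_w(u)=O(|u-w|^{1+\alpha})$ for some $\alpha>0$. Next,
\[
 e^{\Phi_w(u)}\zeta'(u)=\frac1{u-w}\,\frac{{\rm d}}{{\rm d}u}\bigl(1-e^{\Phi_w(u)}\bigr).
\]
We integrate by parts on each side of $w$. The boundary terms at $w$ vanish, and we obtain
\[
 R(w)=\frac{1-e^{\Phi_w(u_0)}}{w-u_0}+\frac{1-e^{\Phi_w(u_1)}}{u_1-w}
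 +\int_{u_0}^{u_1}\frac{1-e^{\Phi_w(u)}}{(u-w)^2}\dd u.
\]
Since $|e^{\Phi_w(u)}|<1$ for $u\ne w$, all three terms have positive real part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
\emph{Step 1: the contour.}
Put $W=-M'/M$, so that $\partial_y\log|M|=\Im W$. The strict inequalities in~\eqref{eq:unimodal} persist when $x$ is slightly changed and $y$ is fixed. Therefore $H$ is continuous. Also, $H(k)>0$ for $k=0,\dots,n$, because $M$ has a pole at $k$. Let $\Gamma$ be the graph $\{x+iH(x):a\le x\le b\}$, oriented from left to right.

The nonconstant function $W$ is holomorphic near $\Gamma$ and real on $\Gamma$. Its derivative has finitely many zeros on $\Gamma$. Near any other interior point of $\Gamma$, the map $W$ is conformal. It sends $\Gamma$ into $\RR$ and the side above $\Gamma$ into the upper half-plane. Since conformal maps preserve orientation, $W$ is strictly increasing along $\Gamma$.

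We may therefore parametrize $\Gamma$ as $\zeta(u)$, $u_0\le u\le u_1$, with $W(\zeta(u))=u$. The function $\zeta$ is real-analytic outside a finite set, and it has one-sided Puiseux expansions at the exceptional points. Thus it satisfies the hypotheses of Lemma~\ref{lem:key}.

\smallskip
\emph{Step 2: the integral.}
Write $F(z)=\sum_{k=0}^nA(k)z^k$ and $E(w)=\int_\Gamma M(\zeta)e^{w\zeta}\dd\zeta$ for real $w$. The integrand has residue $(-1)^kA(k)e^{kw}$ at $k$. The residue theorem, applied to $\Gamma$ and its mirror image, gives
\begin{equation}\label{eq:residue}
 F(-e^w)=-\frac1\pi\Im E(w).
\end{equation}
The logarithmic derivative of $u\mapsto M(\zeta(u))e^{w\zeta(u)}$ is $(w-u)\zeta'(u)$. Consequently,
\begin{equation}\label{eq:factor}
 E(w)=M(\zeta(w))e^{w\zeta(w)}R(w),\qquad u_0<w<u_1.
\end{equation}

\smallskip
\emph{Step 3: sign changes.}
Let $\vartheta(w)$ be a continuous argument of $M(\zeta(w))e^{w\zeta(w)}$ on $[u_0,u_1]$. Since $M(a)<0$, we may take $\vartheta(u_0)=-\pi$. The function $\log A$ is holomorphic in the strip and real on $[a,b]$, and both endpoints of $\Gamma$ are real. Hence only $1/\sin\pi\zeta$ contributes to the total increment of $\vartheta$. It contributes $\pi$ for each of the $n+1$ poles below $\Gamma$, so $\vartheta(u_1)=n\pi$.

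Choose $w_0<\dots<w_n$ with $\vartheta(w_k)=(k-\frac12)\pi$. By~\eqref{eq:residue}, \eqref{eq:factor} and Lemma~\ref{lem:key}, the number $F(-e^{w_k})$ has sign $(-1)^k$. Thus $F$ has $n$ distinct negative zeros.
\end{proof}

\begin{remark}
The proof also locates the zeros. We have $\vartheta'(w)=\Im\zeta(w)$, so the zeros of $F$ are separated by the points $-e^{w_k}$ determined by $\int_{u_0}^{w_k}\Im\zeta(u)\dd u=(k+\frac12)\pi$.
\end{remark}

\section{Real-rootedness and multiplier sequences}\label{sec:real}

To verify~\eqref{eq:unimodal}, we need one elementary inequality.

\begin{lemma}\label{lem:mathieu}
For $c\ge\frac12$ and $Y>0$, let
\[
 S_c(Y)=\sum_{j=0}^\infty\Bigl(\frac1{Y+(j+1-c)^2}-\frac1{Y+(j+c)^2}\Bigr).
\]
Then $(Y+c^2)S_c(Y)$ is a nonincreasing function of $Y$.
\end{lemma}

\begin{proof}
Fix $Y>0$ and put
\[
 h(t)=\frac{t^2-c^2}{(Y+t^2)^2},\qquad
 \tilde h(t)=\frac{t^2-t-c^2+c}{(Y+t^2-t)^2}.
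\]
The derivative in question is $\sum_{j\ge0}h(j+1-c)-\sum_{j\ge0}h(j+c)$. Let $r_0$ be the largest of the numbers $j+1-c$ that does not exceed $c$. Then $|1-c|\le r_0\le c$. Since $h\le0$ on $[-c,c]$, the derivative is at most
\[
 \sum_{j\ge0}\bigl(h(r_0+j)-h(c+j)\bigr)=-\int_{r_0}^c\sum_{j\ge0}h'(r+j)\dd r.
\]
We claim that
\begin{equation}\label{eq:telescope}
 h'(t)\ge\tilde h(t+1)-\tilde h(t)\qquad\text{for }t\ge1+|1-c|.
\end{equation}
Assume this for the moment, and let $r\in[r_0,c]$. Then $r^2-r\le c^2-c$. Summing~\eqref{eq:telescope} over $t=r+1,r+2,\dots$ gives
\[
 \sum_{j\ge0}h'(r+j)\ge h'(r)-\tilde h(r+1)
 \ge\frac{2r(Y+2c^2-r^2)}{(Y+r^2)^3}-\frac{2r}{(Y+r^2+r)^2}\ge0,
\]
which proves the lemma.

To prove~\eqref{eq:telescope}, note that $t\ge\max(1,c)$ and $t+c\ge2$. Put $Q=Y+t^2$, $K=Y+c^2$ and $\xi=t/Q\in(0,1/t)$. Then
\[
 h'(t)=\frac{2t}{Q^3}(2K-Q),\qquad
 \tilde h(t+1)-\tilde h(t)=\frac{2t}{Q^3}\cdot\frac{2(K-c)-Q(1-\xi^2)}{(1-\xi^2)^2}.
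\]
Substituting $K=Q-(t^2-c^2)$ and $Q=t/\xi$, we see that~\eqref{eq:telescope} is equivalent to
\begin{equation}\label{eq:xi}
 t(3\xi-\xi^3)-2(t^2-c^2)\xi^2(2-\xi^2)\le2c.
\end{equation}
If $\frac25\le\xi<1$, then $3\xi-\xi^3\le4\xi^2(2-\xi^2)$, because the concave function $8\xi+\xi^2-4\xi^3$ exceeds $3$ at both endpoints. Since $t+c\ge2$, the left-hand side of~\eqref{eq:xi} is then at most $c(3\xi-\xi^3)\le2c$. If $\xi<\frac25$, it is at most
\[
 3t\xi-3t^2\xi^2+3c^2\xi^2\le\frac34+3\min\Bigl(1,\frac{4c^2}{25}\Bigr)\le2c.
\]
For the last inequality, use the second entry of the minimum when $\frac12\le c\le2$ and the first when $c\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
We apply Theorem~\ref{th:criterion} on the strip $-\frac12\le\Re\zeta\le n+\frac12$ to
\[
 A(\zeta)=\frac{\varphi(\zeta)\psi(n-\zeta)}{\Gamma(\zeta+1)^2\,\Gamma(n-\zeta+1)^2}.
\]
Write $\zeta=x+iy$ and $Y=y^2>0$. The reflection $\zeta\mapsto n-\bar\zeta$ interchanges the roles of $\varphi$ and $\psi$, so we may assume that $-\frac12\le x\le n/2$. By~\eqref{eq:G} and the product formula for the sine,
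\[
 \frac{\partial_y\log|\varphi(\zeta)|}y=2\sigma+\int\frac{{\rm d}\kappa(\rho)}{Y+(x+\rho)^2},\qquad
 \frac{\partial_y\log|\sin\pi\zeta|}y=\sum_{j\in\mathbb Z}\frac1{Y+(x-j)^2}.
\]
The first formula also applies to $1/\Gamma(\zeta+1)$, for which $\sigma=0$ and $\kappa=\sum_{j\ge1}\delta_j$. With $c=x+1$, we obtain
\begin{equation}\label{eq:vertical}
 \frac{Y+c^2}y\,\partial_y\log|M(\zeta)|
 =-(Y+c^2)S_c(Y)+\beta(Y+c^2)+\int\frac{Y+c^2}{Y+(x-\rho)^2}\dd\mu(\rho).
\end{equation}
Here $\beta\ge0$, and $\mu$ is a positive measure on $\RR\setminus(-1,n+1)$ with mass at least $2$ at every integer greater than $n$.

On the support of $\mu$ we have $|x-\rho|\ge c$. Hence the integral in~\eqref{eq:vertical} is strictly increasing in $Y$, and it tends to $+\infty$ by monotone convergence. By Lemma~\ref{lem:mathieu}, the same is true of the whole right-hand side. This proves~\eqref{eq:unimodal}. Finally, $S_{1/2}=0$, so $H(-\frac12)=0$.
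\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multiplier}]
Take $\psi=1$ in Theorem~\ref{th:poly} and replace $z$ by $z/n^2$. Since $\varphi(k)\le e^{a+bk}$, the resulting polynomials converge locally uniformly to $\sum_k\varphi(k)z^k/(k!)^2$. Together with Hurwitz's theorem, this gives the first assertion.

If $\sum_kc_kz^k$ is a locally uniform limit of polynomials with positive coefficients and negative zeros, then $(k!\,c_k)$ is a multiplier sequence~\cite{PS} and $(c_k)$ is a P\'olya frequency sequence~\cite{ASW}. This proves sufficiency in (1) for $s=1$ and in (2) for $s=2$. Next,
\begin{equation}\label{eq:shift}
 \varphi(z)\Gamma(z+1)^{-t}\in\G\qquad\text{for }\varphi\in\G,\ t\ge0.
\end{equation}
Hence a property that holds for all $\varphi\in\G$ at one exponent $s$ also holds at every larger exponent. This completes the proof of sufficiency. It also gives necessity, because $((k!)^{-s})$ is not a multiplier sequence for $0<s<1$ and is not a P\'olya frequency sequence for $1<s<2$; see \cite[Theorem~1.4 and Corollary~1.5]{KM}.
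\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Separating the zeros of $\Psi$ in $(-\infty,-1]$ from those in $[n+1,\infty)$, write $\Psi(z)=\varphi_1(z)\varphi_2(n-z)$ with $\varphi_1,\varphi_2\in\G$ of the form~\eqref{eq:laguerre}. For $\gamma\ge2$, apply Theorem~\ref{th:poly} to the functions $\varphi_i(z)^\gamma\,\Gamma(z+1)^{2-\gamma}$. For $\gamma=1$, start from $(1+z)^n$ and apply Laguerre's theorem twice, reversing the coefficients in between. All other exponents fail for $\Psi=1$ by \cite[Theorem~1.1]{KM}.
\end{proof}

\begin{remark}
Some gap between the support of $\kappa$ and the origin is needed. For $\varphi(z)=(z+2^{-1/p})^p$, the function $\sum_k\varphi(k)(-x)^k/(k!)^2$ tends to $J_0(2\sqrt x)-\frac12$ as $p\downarrow0$. The limit has order $\frac12$ and finitely many real zeros, so it has nonreal zeros.
\end{remark}

\section{Reduction to a single multiple zero}\label{sec:reduction}

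We now turn to Theorem~\ref{th:czds}. The termwise product of two CZDS is a CZDS. A positive pointwise limit of CZDS is also a CZDS, because nonreal zeros persist under small perturbations. The next lemma shows that it suffices to test one type of polynomial.

\begin{lemma}\label{lem:reduction}
Let $\lambda$ be a positive sequence. Suppose that $T_\lambda P$ has at least $m$ real zeros whenever $m\ge1$ and $P\ne0$ is a real polynomial divisible by $(x-1)^m$. Then $\lambda$ is a CZDS.
\end{lemma}

\begin{proof}
The operator $T_\lambda$ commutes with dilations and preserves the order of vanishing at $0$. Hence the hypothesis holds with $(x-x_0)^m$ in place of $(x-1)^m$, for every real $x_0$.

Let $P\ne0$ be a real polynomial. Write $T_\lambda P=RS$, where $R$ is real-rooted of degree $N$ and $S$ has no real zeros. Since $T_\lambda$ preserves degrees, we must show that $P$ has at most $N$ real zeros. Put $u_j=T_\lambda^{-1}(x^jS)$, so that $P$ lies in the span of $u_0,\dots,u_N$.

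Suppose that the Wronskian of $u_0,\dots,u_{m-1}$ vanishes at a real point $x_0$. Then some nontrivial real linear combination $U$ of these polynomials is divisible by $(x-x_0)^m$. But $T_\lambda U$ is $S$ times a polynomial of degree less than $m$, contrary to the hypothesis. Thus none of these Wronskians has a real zero.

By P\'olya's generalization of Rolle's theorem~\cite{Polya}, a nontrivial linear combination of $u_0,\dots,u_N$ then has at most $N$ real zeros. (Divide by $u_0$, differentiate, and use induction on $N$. The Wronskian of $(u_1/u_0)',\dots,(u_{m-1}/u_0)'$ is that of $u_0,\dots,u_{m-1}$ divided by $u_0^m$.)
\end{proof}

\section{A test function that decreases along rays}\label{sec:test}

In Sections~\ref{sec:test}--\ref{sec:czds}, we fix an odd integer $q\ge5$ so large that
\begin{equation}\label{eq:q}
 2^{1-q}e^{130L}\le\frac1{8q},\qquad\text{where }L=4\log q+12.
\end{equation}
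The letter $C$ denotes positive constants that depend only on $q$. We put $\Theta=\{\pm\pi/4,\pm\pi/3\}$.

Suppose that $f$ has $N$ sign changes on $(0,\infty)$. The usual way to show that $f$ is not orthogonal to all functions $B(v)e^{-v}$ with $\deg B\le N$ is to let $B$ vanish at every sign change. We shall need a test function that also decreases along complex rays. When $f$ is a polynomial in $v^q$, this can be achieved by omitting some of the sign changes.

\begin{lemma}\label{lem:krein}
Let $f(v)=av^{ql}\prod_i(1-v^q/\alpha_i)$ be a nonzero polynomial, and put
\[
 \bar f(t)=|a|t^{ql}\prod_i\bigl(1+t^q/|\alpha_i|\bigr).
\]
For a finite set $V\subset(0,\infty)$, let
\begin{equation}\label{eq:g}
 g(z)=e^{-z}\prod_{r\in V}\Bigl(1-\frac zr\Bigr),\qquad
 \nu(t)=t+\sum_{r\in V}\min\Bigl(1,\frac tr\Bigr).
\end{equation}
Then, for every $t>0$,
\[
 t\bar f(t)\le q\,e^{L\nu(t)}\int_0^\infty|fg|\dd v.
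\]
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Cauchy random variable and $X=|\xi|^{2/q}$. Then $\EE\log X=0$ and $\EE X=1/\cos(\pi/q)\le2$. The variable $tX$ has density
\begin{equation}\label{eq:density}
 \frac q{\pi v}\cdot\frac1{(v/t)^{q/2}+(t/v)^{q/2}}\le\frac q{2\pi v},\qquad v>0.
\end{equation}
Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
 \log t+\EE\log|f(tX)|+\EE\log|g(tX)|
 \le\log\EE\bigl[tX\,|(fg)(tX)|\bigr]
 \le\log\Bigl(q\int_0^\infty|fg|\dd v\Bigr).
\end{equation}

Write $\alpha_i=t^q\beta^2$ with $\Im\beta\ge0$. By the Poisson formula, $\EE\log|\xi\pm\beta|=\log|\beta+\sqrt{-1}|$, which is at least $\frac12\log(1+|\beta|^2)$. Hence $\EE\log|1-\xi^2/\beta^2|\ge\log(1+|\beta|^{-2})$. Summing over the zeros, we obtain
\begin{equation}\label{eq:flower}
 \EE\log|f(tX)|\ge\log\bar f(t).
\end{equation}

Next, we claim that
\begin{equation}\label{eq:factor-lower}
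 \EE\log|1-\tau X|\ge-L\min(1,\tau),\qquad\tau>0.
\end{equation}
The event $\tau X\ge2$ makes a nonnegative contribution. The event $\tau X\le\frac12$ contributes at least $-\min(1,4\tau)$. On $[\frac12,2]$, the density of $\tau X$ is at most $q$. Since
\[
 -\log|1-v|\le\log q+\log^+\frac1{q|1-v|},
\]
this interval contributes at least $-\log q-2$. This proves the claim for $\tau\ge\frac14$. For $\tau<\frac14$, the density on $[\frac12,2]$ is at most $q(2\tau)^{q/2}\le4\tau$, so the interval contributes at least $-8\tau$. Thus~\eqref{eq:factor-lower} holds in both cases.

It follows that $\EE\log|g(tX)|\ge-L\nu(t)$. Inserting this and~\eqref{eq:flower} into~\eqref{eq:jensen} completes the proof.
\end{proof}

\begin{proposition}[Test function]\label{prop:test}
Let $f\ne0$ be a real polynomial in $v^q$ with $N$ sign changes on $(0,\infty)$. There exist $t_0>0$ and a nonzero real-rooted real polynomial $B$ of degree at most $N$ such that $g(z)=B(z)e^{-z}$ satisfies
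\begin{equation}\label{eq:test1}
 \int_0^\infty|fg|\Bigl(\frac{t_0}v\Bigr)^{1/4}\dd v\le C\,\Bigl|\int_0^\infty fg\dd v\Bigr|
\end{equation}
and
\begin{equation}\label{eq:test2}
 \Bigl|\frac{g(te^{i\theta})}{g(re^{i\theta})}\Bigr|
 \le\min\Bigl(1,\frac{3\,t_0^{1/4}}{(\sqrt t-\sqrt r)^{1/2}}\Bigr),
 \qquad0<r<t,\quad\theta\in\Theta.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f$ is positive near $+\infty$. Let $v_1<\dots<v_N$ be its sign changes, and put $v_0=0$ and $I_j=(v_{j-1},v_j)$. We construct a set $V\subset\{v_1,\dots,v_N\}$ and define $g$ and $\nu$ by~\eqref{eq:g}. Write $\nu=b+Z$, where
\[
 b(t)=t\Bigl(1+\sum_{r\in V,\,r>t}\frac1r\Bigr),\qquad Z(t)=\#\{r\in V:r\le t\}.
\]

\emph{Step 1: the choice of $V$.}
Consider $j=N,N-1,\dots,1$ in this order. Include $v_j$ in $V$ if and only if
\[
 f(v)\prod_{r\in V,\,r>v_j}(v-r)\le0\ \text{ on }I_j
 \qquad\text{and}\qquad b(v_j)\ge64j.
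\]
Both conditions involve only earlier decisions. Factors added later are positive on $I_j$. Hence $f(v)\prod_{r\in V}(v-r)\ge0$ on $(0,\infty)$, except possibly on those intervals $I_j$ for which $b(v_j)<64j$. We call these intervals \emph{exceptional}.

If $v_j$ is the largest element of $V$ not exceeding $t$, then $Z(t)\le j\le b(v_j)/64\le b(t)/64$. Thus
\begin{equation}\label{eq:sparse}
 Z(t)\le b(t)/64\quad\text{and}\quad\nu(t)\le2b(t)\qquad\text{for all }t>0.
\end{equation}

\emph{Step 2: decay along rays.}
Let $z=te^{i\theta}$ with $\theta\in\Theta$. For $r\in V$ and $\tau=t/r$,
\[
 \Re\frac z{z-r}=\frac{\tau(\tau-\cos\theta)}{1-2\tau\cos\theta+\tau^2}.
\]
This is at most $-\tau/4$ if $\tau<\frac14$, and it never exceeds $1/|\sin\theta|\le2$. By~\eqref{eq:sparse},
\begin{equation}\label{eq:decay}
 t\,\partial_t\log|g(te^{i\theta})|
 =-t\cos\theta+\sum_{r\in V}\Re\frac z{z-r}
 \le-\frac{b(4t)}{16}+2Z(4t)\le-\frac{b(4t)}{32}\le-\frac{\nu(t)}{64}.
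\end{equation}
In particular, $|g|$ decreases along these rays, and
\begin{equation}\label{eq:bounded}
 |g(v)|\le|g(ve^{i\theta})|\le g(0)=1,\qquad v>0.
\end{equation}

Define $t_0$ by $\nu(t_0)=1$. The function $\nu$ is continuous, and $t\nu'(t)=b(t)\ge\nu(t)/2$ outside $V$. Hence $\nu(t)\ge\sqrt{t/t_0}$ for $t\ge t_0$. Put $\Delta=(\sqrt t-\sqrt r)/\sqrt{t_0}$. Integrating~\eqref{eq:decay}, we find that the ratio in~\eqref{eq:test2} is at most $e^{-(\Delta-1)/32}\le3\Delta^{-1/2}$. This proves~\eqref{eq:test2}.

\smallskip
\emph{Step 3: the exceptional intervals.}
Put $I=\int_0^\infty|fg|\dd v$. The function $\bar f$ is nondecreasing and dominates $|f|$. Each of the zeros $v_1,\dots,v_j$ contributes a factor of at least $2^{q-1}$ to $\bar f(2v_j)/\bar f(v_j)$. If $I_j$ is exceptional, then $\nu(2v_j)\le2\nu(v_j)\le130j$. In this case~\eqref{eq:bounded}, Lemma~\ref{lem:krein} and~\eqref{eq:q} give
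\[
 \int_{I_j}|fg|\dd v\le v_j\bar f(v_j)\le2^{(1-q)j}\,v_j\bar f(2v_j)
 \le q\bigl(2^{1-q}e^{130L}\bigr)^jI\le8^{-j}I.
\]
The exceptional intervals therefore carry at most $I/7$ in total. Outside them $fg$ has constant sign, so $|\int_0^\infty fg\dd v|\ge I/2$. Finally, by~\eqref{eq:bounded} and Lemma~\ref{lem:krein} at $t=t_0$,
\[
 \int_0^\infty|fg|\Bigl(\frac{t_0}v\Bigr)^{1/4}\dd v\le\frac43\,t_0\bar f(t_0)+I\le CI.
\]
This proves~\eqref{eq:test1}.
\end{proof}

\section{Perturbations of \texorpdfstring{$1/(qk)!$}{1/(qk)!}}\label{sec:perturbation}

Let $\A$ be the space of sequences $\ell=(\ell_k)_{k\ge0}$ of the form
\begin{equation}\label{eq:algebra}
 \ell_k=\int_0^\infty e^{-kt}\eta(t)\dd t,\qquad
 \|\ell\|:=\int_0^\infty|\eta(t)|\bigl(1+\sqrt{q/t}\,\bigr)e^{3t/(4q)}\dd t<\infty,
\end{equation}
where $\eta$ is real-valued. The sequence determines $\eta$, which we call its \emph{density}. The weight in~\eqref{eq:algebra} is submultiplicative, so $\A$ is a Banach algebra under termwise multiplication. In particular, $\|e^\ell-1\|\le e^{\|\ell\|}-1$.

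\begin{proposition}[Stability]\label{prop:stability}
There is $\delta\in(0,1)$ such that
\[
 \lambda_k=\frac{1+\ell_k}{(qk)!},\qquad k\ge0,
\]
is a CZDS for every $\ell\in\A$ with $\|\ell\|\le\delta$.
\end{proposition}

\begin{proof}
The sequence $\lambda$ is positive, since $|\ell_k|\le\|\ell\|<1$. Let $P=\sum_kc_kx^k\ne0$ be a real polynomial divisible by $(x-1)^m$, where $m\ge1$. Put
\[
 f(v)=(T_\lambda P)(v^q),\qquad f_0(v)=\sum_kc_k\frac{v^{qk}}{(qk)!}.
\]
By Lemma~\ref{lem:reduction}, it suffices to show that $f$ has at least $m$ sign changes on $(0,\infty)$. Suppose that it has fewer. Let $g=Be^{-z}$ and $t_0$ be given by Proposition~\ref{prop:test}, so that $\deg B<m$.

Put $\omega(u)=q\eta(qu)$. Then
\begin{equation}\label{eq:dilation}
 f(v)-f_0(v)=\int_0^\infty f_0(e^{-u}v)\,\omega(u)\dd u,\qquad
 \|\ell\|=\int_0^\infty|\omega(u)|(1+u^{-1/2})e^{3u/4}\dd u.
\end{equation}
Since $\sum_kc_kk^j=0$ for $0\le j<m$, we also have
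\begin{equation}\label{eq:orthogonal}
 \int_0^\infty f_0(v)v^je^{-v}\dd v=\sum_kc_k(qk+1)\cdots(qk+j)=0,\qquad0\le j<m.
\end{equation}
In particular, $\int_0^\infty f_0g\dd v=0$. We shall show that $\int_0^\infty(f-f_0)g\dd v$ is too small to be compatible with~\eqref{eq:test1}.

\smallskip
\emph{Step 1: Cauchy transforms.}
For $z\notin[0,\infty)$, let
\[
 K(z)=\int_0^\infty\frac{f_0(v)e^{-v}}{v-z}\dd v,\qquad F(z)=B(z)K(z).
\]
By~\eqref{eq:orthogonal},
\begin{equation}\label{eq:cauchy}
 F(z)=\int_0^\infty\frac{f_0(v)g(v)}{v-z}\dd v,\qquad
 z^mK(z)=\int_0^\infty\frac{v^mf_0(v)e^{-v}}{v-z}\dd v.
\end{equation}
We work separately in the two closed sectors $0\le\pm\arg z\le\pi/3$, with the origin removed. Rotating the path of integration to $\arg v=\mp\pi/4$ shows that $K$ extends continuously to each of them. It also shows that $K(z)=O(1+|\log|z||)$ there, and that $K(z)=O(|z|^{-m-1})$ at infinity. The boundary values on $(0,\infty)$ satisfy $K_+(v)-K_-(v)=2\pi if_0(v)e^{-v}$.

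Define
\[
 U(z)=B(z)\int_0^\infty e^{-(1-e^{-u})z}K(e^{-u}z)\,\omega(u)\dd u.
\]
This function is continuous on each sector and holomorphic in its interior. Both $F$ and $U$ are $O(|\log|z||)$ at zero and $O(|z|^{-2})$ at infinity. For $U$, the last bound follows by splitting the integral at $u=1$, because the exponential factor has modulus at most $e^{-|z|/4}$ when $u>1$. The implied constants here depend on $P$. We use these bounds only to move contours and to know that the integrals below are finite. By~\eqref{eq:dilation},
\begin{equation}\label{eq:jump}
 U_+-U_-=2\pi i\,(f-f_0)g\qquad\text{on }(0,\infty).
\end{equation}

For $t>0$, put
\[
 F^*(t)=\max_{\theta\in\Theta}|F(te^{i\theta})|,\qquad
 U^*(t)=\max_{\theta\in\Theta}|U(te^{i\theta})|,
\]
and write $\N[h]=\int_0^\infty|h(t)|(t_0/t)^{1/4}\dd t$.

\smallskip
\emph{Step 2: bounding $U$ by $F$.}
For nonreal $z$ in the two sectors,
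\[
 U(z)=\int_0^\infty\frac{g(z)}{g(e^{-u}z)}\,F(e^{-u}z)\,\omega(u)\dd u.
\]
The first bound in~\eqref{eq:test2} and the substitution $t=e^ur$ give
\begin{equation}\label{eq:U1}
 \N[U^*]\le\N[F^*]\int_0^\infty|\omega(u)|e^{3u/4}\dd u\le\|\ell\|\,\N[F^*].
\end{equation}
In the same way, the second bound gives
\begin{equation}\label{eq:U2}
 \int_0^\infty U^*(t)\dd t
 \le3\,\N[F^*]\int_0^\infty\frac{|\omega(u)|e^u}{(e^{u/2}-1)^{1/2}}\dd u
 \le6\,\|\ell\|\,\N[F^*].
\end{equation}

\smallskip
\emph{Step 3: bounding $F$ by $U$.}
Let $z=te^{i\theta}$ with $\theta\in\Theta$. By~\eqref{eq:cauchy} and~\eqref{eq:jump},
\[
 F(z)=\int_0^\infty\frac{f(v)g(v)}{v-z}\dd v-\frac1{2\pi i}\int_0^\infty\frac{U_+(v)-U_-(v)}{v-z}\dd v.
\]
Let $\theta'$ be the element of $\{\pi/4,\pi/3\}$ different from $|\theta|$. Move the integral of $U_\pm$ to the ray $\arg v=\pm\theta'$. If the pole at $z$ is crossed, it contributes a term of modulus $|U(z)|$. On all three paths of integration, $|v-z|\ge(|v|+t)\sin(\pi/24)$. Therefore
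\[
 F^*(t)\le U^*(t)+C\int_0^\infty\frac{|f(v)g(v)|+U^*(v)}{v+t}\dd v.
\]
Since $\int_0^\infty t^{-1/4}(v+t)^{-1}\dd t=\pi\sqrt2\,v^{-1/4}$, it follows that $\N[F^*]\le C\N[fg]+C\N[U^*]$. By~\eqref{eq:U1}, the last term can be absorbed into the left-hand side if $\delta$ is small enough in terms of $q$. Thus
\begin{equation}\label{eq:F}
 \N[F^*]\le C\,\N[fg].
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
Integrate~\eqref{eq:jump} over $(0,\infty)$ and move the two integrals to the rays $\arg v=\pm\pi/4$. Using~\eqref{eq:U2}, \eqref{eq:F} and~\eqref{eq:test1}, we obtain
\[
 \Bigl|\int_0^\infty fg\dd v\Bigr|
 =\Bigl|\int_0^\infty(f-f_0)g\dd v\Bigr|
 \le\frac1\pi\int_0^\infty U^*(t)\dd t
 \le C\delta\,\N[fg]
 \le C\delta\,\Bigl|\int_0^\infty fg\dd v\Bigr|.
\]
By~\eqref{eq:test1}, the integral of $fg$ is nonzero. This is a contradiction if $\delta$ is small enough, and the required bound on $\delta$ depends only on $q$.
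\end{proof}

\section{Complex zero decreasing sequences with real multiplicities}\label{sec:czds}

We first transfer Proposition~\ref{prop:stability} to powers of $k!$ and remove the smallness assumption.

\begin{proposition}\label{prop:large}
For every $R>0$ there is a positive integer $s$ such that $(e^{\ell_k}/(k!)^s)_{k\ge0}$ is a CZDS for all $\ell\in\A$ with $\|\ell\|\le R$.
\end{proposition}

\begin{proof}
Define $\varepsilon>0$ by $e^{2\varepsilon}-1=\delta$. By Proposition~\ref{prop:stability}, the sequence $(e^{\ell_k}/(qk)!)$ is a CZDS whenever $\|\ell\|\le2\varepsilon$.

For $1/q\le\alpha\le1$ and real $k\ge0$, we have
\begin{equation}\label{eq:gamma}
 \log\frac{\Gamma(k+\alpha)(k+1)^{1-\alpha}}{\Gamma(k+1)}
 =\int_0^\infty e^{-kt}\Bigl(\frac{e^{-\alpha t}-e^{-t}}{1-e^{-t}}-(1-\alpha)e^{-t}\Bigr)\frac{{\rm d}t}t.
\end{equation}
Indeed, both sides tend to $0$ as $k\to\infty$, and their derivatives agree by the integral formula for $\Gamma'/\Gamma$. The density in~\eqref{eq:gamma} is bounded near zero and is $O(e^{-t/q})$ at infinity, so it defines an element of $\A$. Let $\ell^0\in\A$ be the sum of these elements over $\alpha=1/q,2/q,\dots,1$. The Gauss multiplication formula gives
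\begin{equation}\label{eq:gauss}
 \frac1{(k!)^q}=\frac{c_q\,q^{qk}\,e^{\ell^0_k}}{(qk)!\,(k+1)^{(q-1)/2}}
\end{equation}
with a constant $c_q>0$.

The linear span of $e^{-t},e^{-2t},\dots$ is dense among the densities in~\eqref{eq:algebra}. To see this, take a continuous $\eta$ with compact support and approximate $e^t\eta(t)$ uniformly by polynomials in $e^{-t}$. Hence $\ell^0$ is within $\varepsilon/2$ of a sequence $\sum_{j=1}^Ja_j/(k+j)$ with real $a_j$. For a large integer $N$, put
\[
 \ell^1_k=N\sum_{j=1}^J\log\frac{k+j+a_j/N}{k+j}.
\]
Its density is $\sum_je^{-jt}N(1-e^{-a_jt/N})/t$. By dominated convergence, we may fix $N>\max_j|a_j|$ such that $\|\ell^0-\ell^1\|\le\varepsilon$.

Put $s_1=q+(q-1)/2+N$. By~\eqref{eq:gauss},
\[
 \frac{e^{\ell_k}}{(k!)^{s_1}}=\frac{e^{\ell_k+\ell_k^0-\ell_k^1}}{(qk)!}\,\Lambda(k),\qquad
 \Lambda(z)=\frac{c_q\,q^{qz}}{\Gamma(z+2)^{(q-1)/2}\,\Gamma(z+1)^N}\prod_{j=1}^J\Bigl(\frac{z+j+a_j/N}{z+j}\Bigr)^N.
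\]
The poles of the last product cancel against zeros of $\Gamma(z+1)^{-N}$. Since $q$ is odd, $\Lambda$ has the form~\eqref{eq:laguerre}. Thus $(e^{\ell_k}/(k!)^{s_1})$ is a product of two CZDS whenever $\|\ell\|\le\varepsilon$.

Finally, choose an integer $n\ge R/\varepsilon$. If $\|\ell\|\le R$, apply the last statement to $\ell/n$ and take the $n$-th power. This proves the proposition with $s=ns_1$.
\end{proof}

The next lemma shows that rounding the multiplicities to integers causes an error that is bounded in $\A$, however large the measure $\kappa$ is.

\begin{lemma}[Rounding the multiplicities]\label{lem:rounding}
There is $R<\infty$ such that, for every $\varphi\in\G$,
\[
 \frac{\varphi(k)}{k!}=e^{\ell_k}\Lambda(k),\qquad k\ge0,
\]
where $(\Lambda(k))$ is a Laguerre sequence and $\ell\in\A$ satisfies $\|\ell\|\le R$.
\end{lemma}

\begin{proof}
The function $\varphi(z)/\Gamma(z+1)$ has the form~\eqref{eq:G} with the measure $\kappa'=\kappa+\sum_{j\ge1}\delta_j$. Put $r_0=1$ and $r_i=\inf\{r\ge1:\kappa'([1,r])\ge i\}$ for $i\ge1$. Then $0\le r_i-r_{i-1}\le1$. Splitting atoms where necessary, write $\kappa'=\sum_{i\ge1}\kappa_i$, where $\kappa_i$ is a probability measure on $[r_{i-1},r_i]$. Let $\rho_i$ be the mean of $\kappa_i$. By Jensen's inequality, $\sum_i\rho_i^{-2}<\infty$.

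Define
\[
 \eta(t)=\frac1t\sum_{i\ge1}\Bigl(e^{-\rho_it}-\int e^{-\rho t}\dd\kappa_i(\rho)\Bigr).
\]
For every integer $j\ge1$, the intervals $[r_{i-1},r_i]$ with $r_{i-1}\in[j,j+1)$ have total length at most $2$. Taylor's formula around $\rho_i$ therefore gives
\[
 |\eta(t)|\le\frac t2\sum_{i\ge1}(r_i-r_{i-1})^2e^{-r_{i-1}t}\le t\sum_{j\ge1}e^{-jt}=\frac t{e^t-1}.
\]
Thus $\eta$ is the density of some $\ell\in\A$ whose norm is bounded independently of $\varphi$. By Frullani's formula,
\[
 \ell_k=\sum_{i\ge1}\Bigl(\int\log(k+\rho)\dd\kappa_i(\rho)-\log(k+\rho_i)\Bigr).
\]
Moreover, $\int_0^\infty t\eta(t)\dd t=\sum_i(\rho_i^{-1}-\int\rho^{-1}\dd\kappa_i)$. Consequently,
\[
 \int\Bigl(\log\Bigl(1+\frac k\rho\Bigr)-\frac k\rho\Bigr)\dd\kappa'(\rho)
 =\ell_k-\ell_0+k\int_0^\infty t\eta(t)\dd t
 +\sum_{i\ge1}\Bigl(\log\Bigl(1+\frac k{\rho_i}\Bigr)-\frac k{\rho_i}\Bigr).
\]
Hence $e^{-\ell_k}\varphi(k)/k!$ is a Laguerre sequence.
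\end{proof}

\begin{proposition}\label{prop:exists}
There is an integer $s_0$ such that $(\varphi(k)/(k!)^{s_0})_{k\ge0}$ is a CZDS for every $\varphi\in\G$.
\end{proposition}

\begin{proof}
Take $R$ from Lemma~\ref{lem:rounding} and the corresponding $s$ from Proposition~\ref{prop:large}. Then $\varphi(k)/(k!)^{s+1}=\Lambda(k)\cdot e^{\ell_k}/(k!)^s$ is a product of two CZDS.
\end{proof}

\section{Sequences below the threshold}\label{sec:below}

It remains to show that the exponent $2$ is too small. The next lemma is a simple case of the rigidity studied in~\cite{BCCG,BR}, and we include its proof. We use the following theorem of Schoenberg~\cite{Sch1,Sch2}. Let $\xi$ be a real random variable such that, for every bounded continuous function $f$, the function $u\mapsto\EE f(u+\xi)$ has no more sign changes than $f$. Then $1/\EE e^{z\xi}$ extends from the imaginary axis to an entire function.

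\begin{lemma}\label{lem:rigid}
Let $X>0$ be a random variable with $\EE e^{c\sqrt X}<\infty$ for some $c>0$. If $\lambda_k=1/\EE X^k$ is a CZDS, then $1/\EE X^z$ extends to an entire function.
\end{lemma}

\begin{proof}
Let $f$ be bounded and continuous on $(0,\infty)$, with $N<\infty$ sign changes. Suppose that $x\mapsto\EE f(xX)$ takes nonzero values of alternating signs at positive points $x_0<\dots<x_{N+1}$. Choose a polynomial $R$ of degree $N$, all of whose zeros are zeros of $f$, such that $Rf\ge0$. Let $\mu$ be the sum of the laws of the variables $x_iX$.

The measure $|R|\dd\mu$ integrates $e^{c'\sqrt y}$ for some $c'>0$. Hence polynomials are dense in $L^2(|R|\dd\mu)$. Indeed, the symmetric image of this measure under $y\mapsto\pm\sqrt y$ has an exponential moment, and we may take the even parts of approximating polynomials. Choose real polynomials $S_n$ converging in this space to $\sqrt{f/R}$. Then
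\[
 p_n=R\,(S_n^2+1/n)\longrightarrow f\qquad\text{in }L^1(\mu).
\]
For large $n$, the polynomial $(T_\lambda^{-1}p_n)(x)=\EE p_n(xX)$ therefore has at least $N+1$ real zeros. But $p_n$ has the same degree and only $N$ real zeros, which contradicts the CZDS property. Thus Schoenberg's theorem applies to $\xi=\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:czds}]
Let $\Sigma$ be the set of real $s$ such that $(\varphi(k)/(k!)^s)$ is a CZDS for every $\varphi\in\G$. It is nonempty by Proposition~\ref{prop:exists}, and it is closed because positive limits of CZDS are CZDS. By~\eqref{eq:shift}, it contains $[s,\infty)$ whenever it contains $s$. It therefore suffices to show that $2\notin\Sigma$.

Let $X=E_1E_2e^{-G}$, where $E_1,E_2$ are standard exponential, $G$ is gamma distributed with shape $\frac12$ and rate $1$, and the three variables are independent. Then $\sqrt X\le(E_1+E_2)/2$ and
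\[
 \frac1{\EE X^z}=\frac{\sqrt{z+1}}{\Gamma(z+1)^2}.
\]
This function has a branch point at $-1$. By Lemma~\ref{lem:rigid}, the sequence $(\sqrt{k+1}/(k!)^2)$ is not a CZDS, although $\sqrt{z+1}\in\G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factorial}]
The first assertion is Theorem~\ref{th:czds} with $\varphi=1$. A nontrivial linear combination of $Q_{m,s},\dots,Q_{n,s}$ is the image of a nonzero polynomial divisible by $(1-x)^m$, which gives the second assertion.

Now let $0<s<2$. The logarithm of an exponential variable is infinitely divisible, so there is a random variable $X>0$ with $\EE X^z=\Gamma(z+1)^s$ for $\Re z>-1$; see~\cite{Berg}. We have $\EE X^{k/2}=\Gamma(k/2+1)^s\le k!$, and hence $\EE e^{\sqrt X/2}<\infty$. For $s\ne1$, the function $\Gamma(z+1)^{-s}$ is not entire. Lemma~\ref{lem:rigid} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

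\bibitem{ASW}
M.~Aissen, I.~J. Schoenberg, and A.~M. Whitney, \emph{On the generating functions of totally positive sequences, I}, J. Analyse Math. \textbf{2} (1952), 93--103.

\bibitem{BCCG}
A.~Bakan, T.~Craven, G.~Csordas, and A.~Golub, \emph{Weakly increasing zero-diminishing sequences}, Serdica Math. J. \textbf{22} (1996), 547--570.

\bibitem{BR}
A.~Bakan and S.~Ruscheweyh, \emph{Solution of the Karlin problem for zero-diminishing sequences satisfying a Carleman condition}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2665--2674.

\bibitem{Berg}
C.~Berg, \emph{On powers of Stieltjes moment sequences, I}, J. Theoret. Probab. \textbf{18} (2005), 871--889.

\bibitem{Biane}
P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{CC95}
T.~Craven and G.~Csordas, \emph{Complex zero decreasing sequences}, Methods Appl. Anal. \textbf{2} (1995), 420--441.

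\bibitem{CC97}
T.~Craven and G.~Csordas, \emph{On a converse of Laguerre's theorem}, Electron. Trans. Numer. Anal. \textbf{5} (1997), 7--17.

\bibitem{CF}
G.~Csordas and T.~Forg\'acs, \emph{Multiplier sequences, classes of generalized Bessel functions and open problems}, arXiv:1505.00355.

\bibitem{Fisk}
S.~Fisk, \emph{Polynomials, roots, and interlacing}, arXiv:math/0612833.

\bibitem{FNS}
J.~Forsg{\aa}rd, D.~Novikov, and B.~Shapiro, \emph{A tropical analog of Descartes' rule of signs}, arXiv:1510.03257.

\bibitem{Hutchinson}
J.~I. Hutchinson, \emph{On a remarkable class of entire functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem{JKM}
J.~Jalowy, Z.~Kabluchko, and A.~Marynych, \emph{Zeros and exponential profiles of polynomials II: Examples}, Constr. Approx. (2026), arXiv:2509.11248.

\bibitem{KM}
Z.~Kabluchko and A.~Marynych, \emph{Real-rootedness of $\sum_{k=0}^n\binom nk^\gamma z^k$ and $\sum_{k=0}^\infty z^k/(k!)^\gamma$}, arXiv:2611.40129.

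\bibitem{Karlin}
S.~Karlin, \emph{Total positivity}, vol.~I, Stanford University Press, Stanford, 1968.

\bibitem{Laguerre}
E.~Laguerre, \emph{{\OE}uvres}, vol.~I, Gauthier-Villars, Paris, 1898.

\bibitem{Makai}
E.~Makai, \emph{On the inequality of Mathieu}, Publ. Math. Debrecen \textbf{5} (1957), 204--205.

\bibitem{OP}
I.~V. Ostrovskii and I.~N. Peresyolkova, \emph{Nonasymptotic results on distribution of zeros of the function $E_\rho(z,\mu)$}, Anal. Math. \textbf{23} (1997), 283--296.

\bibitem{Polya}
G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\bibitem{PS}
G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 89--113.

\bibitem{Sch1}
I.~J. Schoenberg, \emph{On P\'olya frequency functions, I. The totally positive functions and their Laplace transforms}, J. Analyse Math. \textbf{1} (1951), 331--374.

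\bibitem{Sch2}
I.~J. Schoenberg, \emph{On P\'olya frequency functions, II. Variation-diminishing integral operators of the convolution type}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 97--106.

\bibitem{WZ}
Y.~Wang and B.~Zhang, \emph{Hadamard powers of polynomials with only real zeros}, Linear Algebra Appl. \textbf{439} (2013), 3173--3176.

\end{thebibliography}

\end{document}
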